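\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\can}{\mathbb C_{\rm an}}
\newcommand{\Vs}{V_{\rm sym}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[The analytic version of Hilbert's $17$-th problem]
{A short proof of the analytic version of Hilbert's $17$-th problem
in type II$_1$ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L10; Secondary: 46K10, 13J30}

\begin{document}

\begin{abstract}
Let $\can[Y_1,\ldots,Y_n]$ be the algebra of entire power series in $n$
non-commuting selfadjoint variables. Call a selfadjoint series
trace-positive if its trace is non-negative at all selfadjoint tuples in
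type II$_1$ von Neumann algebras.

We give a one-page proof of R\u adulescu's theorem that such a series is a
limit of sums of squares modulo cyclic equivalence. The proof works with one
norm at a time and needs a single Cauchy--Schwarz estimate. We also show that
the limit must be taken modulo cyclic equivalence. The original wording,
``cyclic equivalent to a weak limit of a sum of squares'', fails for an
explicit sextic if it is read literally. It holds for every series whose
traces are strictly positive.
\end{abstract}

\maketitle

\section{Introduction}

The embedding problem of Connes \cite{Co} is the following question.
\vskip4pt

{\it Does an ultrapower of the hyperfinite {\rm II}$_1$ factor $\cR$ contain
a copy of each separable {\rm II}$_1$ factor?}
\vskip4pt

The answer is negative \cite{JNVWY}. The problem has many reformulations
\cite{Ki,Oz}, several of them in terms of trace inequalities
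\cite{Ha,Ra,KS,JP}. The one due to R\u adulescu rests on an analogue of
Hilbert's $17$-th problem \cite[Theorem 1.1]{Ra}, which does not depend on
the answer. The purpose of this paper is to give a short proof of that result.

We use the setting of \cite{Ra}. For a word $I=(i_1,\ldots,i_k)$ in the
letters $1,\ldots,n$, put $|I|=k$ and $Y_I=Y_{i_1}\cdots Y_{i_k}$, with
$Y_\emptyset=1$. Let
\[
V=\can[Y_1,\ldots,Y_n]=\Big\{a=\sum_I a_IY_I \Bigm|
\|a\|_R:=\sum_I|a_I|R^{|I|}<\infty\ \text{ for all }R>0\Big\}.
\]
This is a complex $*$-algebra with $Y_j^*=Y_j$, and $\Vs$ denotes its
selfadjoint part. Closures refer to the topology given by the norms
$\|\cdot\|_R$. For convex sets they agree with the weak closures used
in \cite{Ra}.

Let $\Sigma$ be the cone of finite sums $\sum_s b_s^*b_s$ with $b_s\in V$.
Let $\cC$ be the selfadjoint part of the closed linear span of the
differences $Y_IY_J-Y_JY_I$. Two selfadjoint series are {\it cyclically
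equivalent} if their difference lies in $\cC$.

By a {\it {\rm II}$_1$ algebra} $(M,\tau)$ we mean a type II$_1$ von Neumann
algebra with separable predual, together with a faithful normal tracial
state. A series $p\in\Vs$ is {\it trace-positive} if $\tau(p(X))\ge0$ for
every tuple $X=(X_1,\ldots,X_n)$ of selfadjoint elements of a II$_1$ algebra.
It is {\it strictly trace-positive} if all these traces are $>0$.

\begin{thm}[R\u adulescu]\label{main}
Every trace-positive $p\in\Vs$ is a limit of sums of squares modulo cyclic
equivalence, that is, $p\in\overline{\Sigma+\cC}$. Explicitly, there are
$s_k\in\Sigma$ and $c_k\in\cC$ such that $\|p-s_k-c_k\|_R\to0$ for every
$R>0$.
\end{thm}

The converse is clear, since each $a\mapsto\tau(a(X))$ is continuous,
non-negative on $\Sigma$ and zero on $\cC$.

The position of the closure needs a comment. Theorem \ref{main} is what the
bipolar argument of \cite{Ra} establishes. The conclusion printed there, read
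literally, is $p\in\overline\Sigma+\cC$. The two are identified in the last
equality of the proof of \cite[Lemma 2.4]{Ra}, which treats
$\overline\Sigma+\cC$ as closed. We do not prove the literal statement,
because it is false. It becomes true when the inequality in the hypothesis is
strict.

\begin{thm}\label{literal}
{\rm (a)} For $n\ge3$, the polynomial
\[
m=Y_1Y_2^4Y_1+Y_2Y_1^4Y_2+Y_3^6-3\,Y_3Y_2Y_1^2Y_2Y_3
\]
is trace-positive and does not belong to $\overline\Sigma+\cC$.

{\rm (b)} For every $n$, each strictly trace-positive series belongs to
$\overline\Sigma+\cC$. In particular, if $p$ is trace-positive and
$\varepsilon>0$, then $p+\varepsilon$ is cyclically equivalent to a limit of
sums of squares.
\end{thm}

Like its predecessors, our proof of Theorem \ref{main} separates $p$ from a
cone and applies the GNS construction to the separating functional. The work
lies in obtaining bounded operators. In \cite{Ra} one describes the dual of
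$V$, builds the unitary groups $e^{itY_j}$, studies the domains of their
generators, and shows at the end that the generators are bounded. The
underlying moment problem had also been solved by Hadwin \cite{Ha}.

The shortest related arguments that we know are that of Klep and Schweighofer
\cite[Theorem 3.12]{KS} and its variants in \cite{JP,Oz}. They build
boundedness into the cone, by allowing weights $1-Y_j^2$ or by using unitary
variables. To reach Theorem \ref{main} from \cite{KS} or \cite{Oz}, one shows
that the weighted cone is archimedean, truncates and rescales $p$, and removes
the weights by a further approximation, as in \cite[Lemma 3.7]{KS}. For
polynomials, explicit approximations without weights are obtained in
\cite{KSV} from an unbounded moment problem.

The proof below needs no unbounded operators, auxiliary cone or truncation,
and it does not use the completeness of $V$. We separate in the normed space
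$(\Vs,\|\cdot\|_R)$, and one inequality then represents all of $V$ by bounded
operators (Lemma \ref{gns}). The ingredients are classical. For Banach
$*$-algebras the lemma is usually proved by expanding a square root in a power
series \cite[\S2]{Di}; see \cite{Br} for locally $m$-convex algebras. We use
instead the familiar Cauchy--Schwarz argument that a bounded positive
functional attains its norm at $1$.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Section 4 is
not needed for it and proves Theorem \ref{literal}, which we have not found in
the literature.

\section{Positive functionals on $\can[Y_1,\ldots,Y_n]$}

An {\it $R$-tuple} is an $n$-tuple $X$ of selfadjoint Hilbert space operators
of norm at most $R$. For such a tuple and $a,b\in V$ we have directly from the
definition of the norm
\[
\|ab\|_R\le\|a\|_R\|b\|_R,\qquad \|a^*\|_R=\|a\|_R,\qquad
\|a(X)\|\le\|a\|_R .
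\]
A linear functional $\varphi$ on $V$ is {\it $R$-bounded} if it is bounded
for $\|\cdot\|_R$, {\it positive} if $\varphi(a^*a)\ge0$ for all $a$, and
{\it tracial} if $\varphi(ab)=\varphi(ba)$ for all $a,b$.

\begin{lem}\label{gns}
Let $\varphi$ be positive and $R$-bounded. There are an $R$-tuple $X$ on a
separable Hilbert space $\cH$ and a vector $\xi\in\cH$ such that
$\varphi(a)=\langle a(X)\xi,\xi\rangle$ for all $a\in V$, and the vectors
$a(X)\xi$ are dense in $\cH$.
\end{lem}

\begin{proof}
Give $V$ the semi-inner product $\langle a,b\rangle=\varphi(b^*a)$, with
seminorm $|a|=\varphi(a^*a)^{1/2}\le\|\varphi\|^{1/2}\|a\|_R$. Let $\cH$ be
the Hausdorff completion and $\xi$ the class of $1$. The monomials span a
dense subspace, so $\cH$ is separable.

Fix $a\in V$ and put $K=\sup\{|ba| : \|b\|_R\le1\}<\infty$. If $\|b\|_R\le1$,
then also $\|b^*b\|_R\le1$, so
\[
|ba|^2=\langle b^*ba,a\rangle\le K|a|.
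\]
Hence $K^2\le K|a|$, that is, $K\le|a|$. Left multiplication therefore defines
a unital $*$-representation $\pi$ on $\cH$ with $\|\pi(b)\|\le\|b\|_R$. Put
$X_j=\pi(Y_j)$. Then $\pi(b)=b(X)$ for polynomials, and by continuity for all
$b\in V$.
\end{proof}

\section{Tracial functionals as moments in a type II$_1$ von Neumann algebra}

\begin{lem}\label{trace}
Let $\varphi\ne0$ be positive, $R$-bounded and tracial. There is an $R$-tuple
$X$ in a {\rm II}$_1$ algebra $(M,\tau)$ such that
$\varphi(a)=\varphi(1)\,\tau(a(X))$ for all $a\in V$.
\end{lem}

\begin{proof}
Take $X$ and $\xi$ from Lemma \ref{gns}. Since $\varphi(1)=\|\xi\|^2>0$, we
may assume $\varphi(1)=1$. Let $N$ be the weak operator closure of
$\{a(X):a\in V\}$, and let $\omega(x)=\langle x\xi,\xi\rangle$. Multiplication
is separately weakly continuous, so the normal state $\omega$ is tracial on
$N$. It is faithful: if $x\in N$ and $x\xi=0$, then for all $y\in N$
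\[
\|xy\xi\|^2=\omega(y^*x^*xy)=\omega(yy^*x^*x)=0,
\]
and so $x=0$.

To obtain type II$_1$, take $M=N\mathbin{\bar\otimes}\cR$ with the product
trace, and replace $X_j$ by $X_j\otimes1$. The product trace is faithful and
normal, $M$ acts on a separable space, and $M$ has no type I summand because
it contains $\cR$ unitally.
\end{proof}

The theorem now follows by separation.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R>0$, and suppose that $p$ has positive $\|\cdot\|_R$-distance from the
convex cone $\Sigma+\cC$. The Hahn--Banach theorem gives a bounded real
functional $\varphi$ on $(\Vs,\|\cdot\|_R)$ which is non-negative on this cone
and has $\varphi(p)<0$. Its complex linear extension to $V=\Vs\oplus i\Vs$ is
$R$-bounded and positive, and it vanishes on the subspace $\cC$. For
$a,b\in\Vs$ we have
\begin{equation}\label{comm}
i(ab-ba)=i\sum_{I,J}a_Ib_J\,(Y_IY_J-Y_JY_I)\in\cC ,
\end{equation}
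so $\varphi$ is tracial by bilinearity. Lemma \ref{trace} now gives
$\varphi(p)=\varphi(1)\tau(p(X))\ge0$, a contradiction.

Thus for each $k\ge1$ there are $s_k\in\Sigma$ and $c_k\in\cC$ with
$\|p-s_k-c_k\|_k\le1/k$. Since $\|\cdot\|_R\le\|\cdot\|_k$ for $k\ge R$, the
theorem follows.
\end{proof}

\section{Series equivalent to a limit of sums of squares}

The polynomial $m$ is a homogeneous variant of the non-commutative Motzkin
polynomial of \cite[Example 4.4]{KS}. For this example only, we use two
published results.
\begin{itemize}
\item (Helton \cite{He}, McCullough \cite[Theorem 0.2]{Mc}.) A selfadjoint
polynomial in $Y_1,\ldots,Y_n$ which is positive semidefinite at all tuples of
selfadjoint matrices is a finite sum $\sum_s b_s^*b_s$ with polynomials $b_s$.
\item (Motzkin \cite{Mo}.) The form
$t_1^2t_2^4+t_1^4t_2^2+t_3^6-3t_1^2t_2^2t_3^2$ is not a sum of squares of real
polynomials.
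\end{itemize}

\begin{proof}[Proof of Theorem \ref{literal}{\rm (a)}]
Let $X$ be a selfadjoint tuple in a II$_1$ algebra. Put $x=X_1$, $y=X_2$,
$h=X_3^2$, and let $xy=ut$ be the polar decomposition. Then $t^2=yx^2y$ and
$t^3=u^*xy\,t^2=u^*(xy^2)(x^2y)$. By Cauchy--Schwarz,
$2\tau(t^3)\le\tau(xy^4x)+\tau(yx^4y)$. Therefore
\[
\tau(m(X))\ge\tau(2t^3+h^3-3t^2h)=\tau\big((t-h)(2t+h)(t-h)\big)\ge0 .
\]

Suppose that $q\in\overline\Sigma$ and $q-m\in\cC$. Let $q_k$ be the
homogeneous part of $q$ of degree $k$. For a tuple $A$ of selfadjoint matrices
and $\lambda>0$, the matrix $q(\lambda A)=\sum_k\lambda^kq_k(A)$ is positive
semidefinite, so
\[
\|q(\lambda A)\|\le\Tr q(\lambda A)=\lambda^6\Tr m(A).
\]
Letting $\lambda\to0$ shows that $q_k(A)=0$ for $k<6$. It follows that
$q_6(A)=\lim\lambda^{-6}q(\lambda A)$ is positive semidefinite, with trace
$\Tr m(A)$. By the Helton--McCullough theorem, $q_6=\sum_s b_s^*b_s$ with
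finitely many polynomials $b_s$. For $1\times1$ matrices $A\in\R^n$ this gives
$m(A)=\sum_s|b_s(A)|^2$. Splitting each $b_s$ into real and imaginary parts,
we contradict Motzkin's theorem.
\end{proof}

For part (b) we make $p$ positive on larger and larger tuples by summable
corrections from $\cC$, in the manner of Mittag-Leffler's theorem. Write
$q\ge_R\eta$ if $q(X)\ge\eta1$ for all $R$-tuples $X$. The next lemma provides
one correction.

\begin{lem}\label{step}
Let $0<r<R$ and $q\in\Vs$. Suppose that $q\ge_r0$, and that $\tau(q(X))\ge0$
for all $R$-tuples in {\rm II}$_1$ algebras. Then for every $\delta>0$ there
is $c\in\cC$ with $\|c\|_r\le\delta$ and $q+c\ge_R-\delta$.
\end{lem}

\begin{proof}
Let $B=\{c\in\cC:\|c\|_r\le\delta\}$. It suffices to show that $q$ lies in the
$\|\cdot\|_R$-closure of $\Sigma+B$, because $\|q+c-s\|_R\le\delta$ with
$s\in\Sigma$ implies $q+c\ge_R-\delta$.

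If it does not, separation gives an $R$-bounded $\varphi$, real on $\Vs$, with
$\varphi(q)<\inf\varphi(\Sigma+B)$. Then $\varphi(q)<0$, $\varphi$ is
positive, and $\varphi$ is bounded on $B=-B$. By \eqref{comm} and bilinearity,
there is a constant $L$ such that
\begin{equation}\label{almost}
|\varphi(ab-ba)|\le L\|a\|_r\|b\|_r\qquad(a,b\in V).
\end{equation}
Take $X$ and $\xi$ from Lemma \ref{gns}, and define $N$ and $\omega$ as in the
proof of Lemma \ref{trace}. Let $E_j$ be the spectral measure of $X_j$, and
put $e_j=E_j(\R\setminus[-r,r])$.

Let $x=a(X)$ and $y=b(X)$ with $a,b\in V$. The complex measure
$\mu(S)=\omega(xE_j(S)y-E_j(S)yx)$ on $[-R,R]$ has moments
$\mu_k=\varphi(aY_j^kb-Y_j^kba)$, which are $O(r^k)$ by \eqref{almost}. So
$\sum_k\mu_k\zeta^{-k-1}$ is holomorphic on $|\zeta|>r$. By the identity
theorem it agrees there, off the real axis, with
$\int(\zeta-t)^{-1}d\mu(t)$. The Stieltjes inversion formula shows that $\mu$
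vanishes outside $[-r,r]$. Thus
\[
\omega(xe_jy)=\omega(e_jyx).
\]
By separate weak continuity this holds for all $x,y\in N$. Using it twice, we
get for $w\in N$
\[
\omega(w\,xe_jy)=\omega(e_jywx)=\omega(xe_jy\,w).
\]
Hence $\omega(wv)=\omega(vw)$ for all $v$ in the weakly closed ideal generated
by $e_1,\ldots,e_n$. This ideal is $Nz$ for a central projection $z$.

The functional $a\mapsto\omega(z\,a(X))$ is therefore positive, $R$-bounded
and tracial, so $\omega(z\,q(X))\ge0$ by Lemma \ref{trace}. Since $e_j\le z$,
the restriction of $X$ to $(1-z)\cH$ is an $r$-tuple, so
$\omega((1-z)q(X))\ge0$. Adding the two gives $\varphi(q)\ge0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{literal}{\rm (b)}]
Let $p$ be strictly trace-positive. By Lemma \ref{trace}, the functionals
$a\mapsto\tau(a(X))$ given by $R$-tuples in II$_1$ algebras are exactly the
positive tracial $\varphi$ with $\varphi(1)=1$ and $|\varphi(a)|\le\|a\|_R$.
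These form a weak$^*$ compact set, so their values at $p$ have a minimum
$\beta_R>0$.

Evaluation at $X=0$ shows that the constant term $p_\emptyset$ is positive.
Put $q_0=p$ and $\eta_0=p_\emptyset/2$, and choose $r>0$ with
$\|p-p_\emptyset\|_r\le\eta_0$. Then $q_0\ge_r\eta_0$.

Suppose that $q_k\in p+\cC$ satisfies $q_k\ge_{r+k}\eta_k>0$, and let
$\eta=\min(\eta_k,\beta_{r+k+1},2^{-k})$. Since $q_k$ and $p$ have the same
traces, Lemma \ref{step} applies to $q_k-\eta$, with radii $r+k$ and $r+k+1$
and with $\delta=\eta/2$. It gives $c_k\in\cC$ such that
\[
\|c_k\|_{r+k}\le2^{-k},\qquad
q_{k+1}:=q_k+c_k\ \ge_{r+k+1}\ \eta/2=:\eta_{k+1}.
\]
Now $\sum_k\|c_k\|_R<\infty$ for every $R$, so $q_k$ converges in $V$ to some
$q\in p+\cC$. For every bounded selfadjoint tuple $X$ we have
$q(X)=\lim q_k(X)\ge0$. By Lemma \ref{gns}, no positive $R$-bounded functional
is negative at $q$. By separation, $q$ lies in the $\|\cdot\|_R$-closure of
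$\Sigma$ for every $R$. Hence $q\in\overline\Sigma$.
\end{proof}

\end{document}
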